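\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{On the tentacles of amoebas of minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
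\subjclass[2020]{Primary 14T90, 14M25; Secondary 32A60, 52A39}
\keywords{Amoeba, coamoeba, tentacle, Newton polygon, mixed volume, trinomial}

\begin{document}

\begin{abstract}
We give a short proof of Nisse's lower bound for the volume of amoebas and of its equality case. If the Newton polygon $\Delta$ of a plane curve is not centrally symmetric, its amoeba has area at least $\pi^2/\MV(\Delta,-\Delta)$, with equality exactly for trinomials. We obtain the equality case by counting the preimages of one point far out in a tentacle, for each edge of $\Delta$. This replaces the study of the critical locus, the symmetry group and the quotient surface in the original proof, and it requires neither smoothness nor irreducibility. A similar count shows that no $k$-plane in general position, $k\ge2$, attains the corresponding bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Amoebas and coamoebas}

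Let $f_1,\dots,f_k$ be Laurent polynomials in $2k$ variables whose common zero set $V\subset(\C^*)^{2k}$ has pure dimension $k$. Singularities are allowed. The amoeba $\A(V)$, introduced in [GKZ], and the coamoeba are the images of $V$ under
$$\Log(z)=(\log|z_j|)_j\in\R^{2k},\qquad\Arg(z)=(\arg z_j)_j\in\T^{2k}=(\R/2\pi\Z)^{2k}.$$
We write $N(x)$ and $N_{\Arg}(\theta)$ for the cardinalities of the fibres of these two maps on $V$, and $\M(V)=\int_{\T^{2k}}N_{\Arg}$ for the multivolume of the coamoeba. With $\Delta_j$ the Newton polytope of $f_j$, put
$$M_\pm(V)=\MV(\Delta_1,\dots,\Delta_k,\pm\Delta_1,\dots,\pm\Delta_k),$$
where $\MV(P,\dots,P)=n!\Vol(P)$ in $\R^n$.

\subsection{How small can an amoeba be?}

Upper bounds came first. The amoeba of a plane curve with Newton polygon $\Delta$ has area at most $\pi^2\Area(\Delta)$, by Passare and Rullg\aa rd [PR], and Mikhalkin and Rullg\aa rd [MR] identified the extremal curves as Harnack curves. Mikhalkin [Mik] extended the upper bound to every $k$ and gave a lower bound for $k$-planes. Lower bounds for other varieties, with their equality cases, are the subject of a recent paper of Nisse [Ni1]. Its main result consists of a general inequality and of its sharp form for curves, Theorems A and B below. We prove both in full.

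\subsection{The general inequality}

\begin{theoremA}[{[Mik], [Ni1, Theorem A]}]
\emph{(a)} Almost everywhere $N\le M_-(V)$, and $\int_{\R^{2k}}N=\M(V)\le\pi^{2k}M_+(V)$.

\emph{(b)} Consequently $\Vol(\A(V))\ge\M(V)/M_-(V)$, where $0/0$ is read as $0$. If $\M(V)\ge\pi^{2k}$, the volume is thus at least $\pi^{2k}/M_-(V)$.
\end{theoremA}

\subsection{Curves}

We call a polynomial a trinomial if it has exactly three monomials, with exponents at the vertices of a triangle.

\begin{theoremB}[{cf.\ [Ni1, Theorem B]}]
Let $\Delta$ be a two-dimensional lattice polygon and $\mu=\MV(\Delta,-\Delta)$.

\emph{(a)} Suppose that $\Delta$ is not centrally symmetric, and let $C\subset(\C^*)^2$ be the zero set of a reduced Laurent polynomial $f$ with Newton polygon $\Delta$. Then $\M(C)\ge\pi^2$ and
$$\Area(\A(C))\ \ge\ \frac{\pi^2}{\mu}\ \ge\ \frac{\pi^2}{4\Area(\Delta)}.$$

\emph{(b)} Under the same hypotheses, the following are equivalent:
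\begin{itemize}
\item[(i)] $\Area(\A(C))=\pi^2/\mu$;
\item[(ii)] $N=\mu$ almost everywhere on $\A(C)$;
\item[(iii)] $\Delta$ is a triangle and $f$ is a trinomial.
\end{itemize}

\emph{(c)} If $\Delta$ is centrally symmetric, then $\M(C)$ and $\Area(\A(C))$ tend to $0$ along a family of smooth curves $C$ with Newton polygon $\Delta$.
\end{theoremB}

In [Ni1], Theorem A, the area bound and the equivalence of (i) and (iii) are stated for smooth varieties. The difficult step is (i)$\Rightarrow$(iii), which rests on ten preparatory statements [Ni1, Section 5]. There the equality $\M(C)=\pi^2$ is used to show that the critical locus of $\Log|_C$ consists of fixed points of antiholomorphic symmetries. A study of the quotient surface along its boundary then identifies the fibres with orbits of the symmetry group. Finally the curve is descended through an isogeny, and reducible curves are treated separately.

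Our proof uses only condition (ii), and only in the tentacles. An edge of lattice length $\ell$, over which $\Delta$ has lattice height $h$, gives an open subset of the amoeba on which $N\le2\ell h$. So (ii) forces $\mu\le2\ell h$ for every edge, and adding these inequalities leaves room for only three edges. For a triangle they are all equalities, and this makes every coefficient of $f$ away from the vertices vanish.

This argument, in Section~\ref{s:equality}, is our main contribution. It also shows that (ii) alone implies (iii), which is not stated in [Ni1]. The other parts of Theorems A and B already had short proofs, and for them we condense the arguments of [Mik] and [Ni1]. Fibres near infinity have been counted before for linear spaces, in the corner method of [Ni1] and in the tentacle lemma of [Ni2], which compares the fibres of a plane with those of a hyperplane section.

\subsection{Higher dimension}

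Nisse also proves $\Vol(\A(V))\ge\pi^{2k}/M_-(V)$ for nondegenerate varieties with $M_+(V)$ odd and for towers of curves, determines the extremal towers, and shows that the inequality is strict for $k$-planes in general position with $k\ge2$. We include these results at the end. For planes, one rescaling replaces the corner analysis of [Ni1, Sections 10--16]. The remaining topics of [Ni1], notably varieties of higher codimension, are not treated here.

\subsection{Organisation}

Section~\ref{s:polygons} states the classical facts that we need. Theorem A is proved in Section~\ref{s:log}, parts (a) and (c) of Theorem B in Section~\ref{s:bound}, and part (b) in Section~\ref{s:equality}. Section~\ref{s:higher}, on which the two theorems do not depend, contains the results in higher dimension. No result of [Ni1] or [Ni2] is assumed.

\section{Mixed volumes and lattice polygons}\label{s:polygons}

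\subsection{Bernstein's bound}

A system of $n$ Laurent polynomials with Newton polytopes $P_1,\dots,P_n$ has at most $\MV(P_1,\dots,P_n)$ isolated zeros in $(\C^*)^n$ [Be], [Fu, Section 5.5].

\subsection{Lattice polygons}

Let $\Delta$ be a lattice polygon of area $A>0$, and let $\mu=\MV(\Delta,-\Delta)=\Area(\Delta-\Delta)-2A$. The Rogers--Shephard inequality [RS], and the Brunn--Minkowski inequality with its equality case [Sch], give
\begin{equation}\label{e:BM}
\mu\le4A,\qquad\text{and}\qquad\mu>2A\ \text{ unless $\Delta$ is centrally symmetric.}
\end{equation}
For an edge $e$ with primitive outer normal $n_e$, let $\ell_e$ be its lattice length and $h_e=\max_{\Delta-\Delta}\langle n_e,\cdot\rangle$ the lattice height of $\Delta$ over $e$. The standard formula $\MV(\Delta,K)=\sum_e\ell_e\max_K\langle n_e,\cdot\rangle$ [Sch, Section 5.1], with $K=\Delta-\Delta$, reads
\begin{equation}\label{e:edges}
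\sum_e\ell_eh_e=\mu+2A .
\end{equation}
In a triangle $\ell_eh_e=2A$ for each edge, so that $\mu=4A=2\ell_eh_e$.

\subsection{Coordinates adapted to an edge}

A monomial automorphism of $(\C^*)^2$ acts on $\Log$ and $\Arg$ by a matrix in $GL_2(\Z)$. It therefore preserves areas, fibre counts, $\M$ and $\mu$. Let $f$ have Newton polygon $\Delta$. After such an automorphism and multiplication by a monomial, a given edge $e$ is the bottom edge of $\Delta$ and
\begin{equation}\label{e:adapted}
f(z,w)=\sum_{q=0}^{h}P_q(z)\,w^q,\qquad h=h_e,\quad P_0P_h\ne0 .
\end{equation}
The \emph{span} of a nonzero Laurent polynomial in $z$ is the difference between its largest and smallest exponents, that is, its number of roots in $\C^*$ with multiplicity. Thus $P_0$ has span $\ell_e$, and the span of $P_h$ is the lattice length, possibly zero, of the face opposite to $e$.

\section{Logarithmic geometry in half dimension}\label{s:log}

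Part (a) of Theorem A is due to Mikhalkin [Mik]; for the equality of the two Jacobians see also [MN]. We follow his proof, using a dimension count in place of transversality.

\begin{proof}[Proof of Theorem A]
Let $\bar V$ be the conjugate variety, defined by the polynomials $\bar f_j$ with conjugate coefficients. With coordinatewise operations, define
$$\psi_\pm:V\times\bar V\to(\C^*)^{2k},\qquad\psi_-(z,z')=zz',\quad\psi_+(z,z')=z/z'.$$
Source and target have the same dimension, so there is a nonzero Laurent polynomial $D$ such that both fibres over $t$ are finite whenever $D(t)\ne0$. These fibres are given by the systems $f_j(z)=\bar f_j(t/z)=0$ and $f_j(z)=\bar f_j(z/t)=0$. By Bernstein's bound they have at most $M_-(V)$ and $M_+(V)$ points.

Let $N_\pi(\theta)$ count the points of $V$ with $\Arg z\equiv\theta$ modulo $\pi$. We have $\psi_-(z,\bar z)=e^{2\Log z}$ and $\psi_+(z,\bar z)=e^{2i\Arg z}$, and the nonzero real analytic functions $D(e^{2x})$ and $D(e^{2i\theta})$ vanish only on null sets. Hence
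\begin{equation}\label{e:fibres}
N\le M_-(V)\quad\text{and}\quad N_{\Arg}\le N_\pi\le M_+(V)\qquad\text{almost everywhere.}
\end{equation}
In particular $\M(V)=\int_{[0,\pi)^{2k}}N_\pi\le\pi^{2k}M_+(V)$.

On the tangent space at a smooth point of $V$ we have $d\Arg(v)=d\Log(-iv)$, and multiplication by $-i$ has real determinant $1$. So the two maps have the same Jacobian. The singular locus has null image under both, and the area formula gives $\int N=\M(V)$. Since $\A(V)=\{N\ge1\}$, we conclude that
\begin{equation}\label{e:chain}
\Vol(\A(V))\ \le\ \int N=\M(V)\ \le\ M_-(V)\Vol(\A(V)),
\end{equation}
which proves (b).
\end{proof}

We call $x$ a \emph{regular value} if every point of $V$ over $x$ is a smooth point at which $\Log|_V$ is a local diffeomorphism. As $\Log|_V$ is proper, $N$ is constant in a neighbourhood of a regular value.

\section{Curves: the lower bound}\label{s:bound}

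The three arguments of this section are shortened versions of those in [Ni1, Section 4].

\subsection{Arguments along rays}

\begin{proof}[Proof of Theorem B(a)]
Some edge $e$ differs in lattice length from the opposite face. Otherwise $\Delta$ and $-\Delta$ would have the same edge vectors, and so be translates. Write $f$ as in \eqref{e:adapted} for this edge, and put $R=(-1)^hP_0/P_h$. Then $R\sim\alpha z^m$ at $0$ and $R\sim\beta z^{m+\delta}$ at $\infty$, where $\alpha\beta\neq0$ and the integer $\delta\ne0$ is the difference of the spans of $P_0$ and $P_h$.

Since $f$ is reduced, its discriminant in $w$ is not zero. For all but finitely many $t\in[0,2\pi)$, the ray $z=e^{s+it}$, $s\in\R$, avoids the roots of this discriminant and of $P_0P_h$. Over a neighbourhood of such a ray, $C$ is the disjoint union of the graphs of holomorphic functions $w_1,\dots,w_h$, and $w_1\cdots w_h=R$. On the $j$-th graph the Jacobian of $\Arg=(t,\arg w_j)$ in the coordinates $(s,t)$ has absolute value $|\partial_s\arg w_j|$. The area formula gives
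$$\M(C)\ \ge\ \int_0^{2\pi}\!\!\int_\R\sum_j|\partial_s\arg w_j|\,ds\,dt\ \ge\ \int_0^{2\pi}\!\!\int_\R|\partial_s\arg R(e^{s+it})|\,ds\,dt .$$
The last inner integral is the length of the path traced by $R/|R|$ on the unit circle. The ends of this path differ by the angle $\arg(\beta/\alpha)+\delta t$, so its length is at least $\dist(\arg(\beta/\alpha)+\delta t,2\pi\Z)$. Because $\delta$ is a nonzero integer, this function of $t$ has mean $\pi/2$ on $[0,2\pi]$. Thus $\M(C)\ge\pi^2$, and the area bounds follow from \eqref{e:chain} and \eqref{e:BM}.
\end{proof}

\subsection{Trinomials}

\begin{lemma}\label{l:trinomial}
Let $C$ be defined by a trinomial with coefficients $c_0,c_1,c_2$ at the vertices $\beta_0,\beta_1,\beta_2$ of $\Delta$, and let $L=\{1+z+w=0\}$. Then $\A(C)$ is the preimage of $\A(L)$ under the affine map
$$x\longmapsto\big(\langle\beta_i-\beta_0,x\rangle+\log|c_i/c_0|\big)_{i=1,2},$$
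and $\Area(\A(C))=\pi^2/\mu$.
\end{lemma}

The value $\Area(\A(L))=\pi^2/2$ is well known [PR]; we recover it on the way.

\begin{proof}
The line has $M_+=1$ and $M_-=2$, so $\M(L)=\pi^2$ by Theorems A(a) and B(a). Complex conjugation pairs the nonreal points of each fibre of $\Log|_L$, and the real points have null image. Hence $N=2$ almost everywhere on $\A(L)$, which therefore has area $\pi^2/2$. The curve $C$ is the preimage of $L$ under the surjection $q\mapsto(c_iq^{\beta_i-\beta_0}/c_0)_{i=1,2}$ of $(\C^*)^2$. This surjection covers the stated affine map, whose determinant is $\pm2A$. So $\A(C)$ is as described, and its area is $\pi^2/(4A)=\pi^2/\mu$.
\end{proof}

\subsection{Symmetric polygons}

\begin{proof}[Proof of Theorem B(c)]
Up to translation, $\Delta=\sum_i[0,u_i]$, with one edge vector $u_i$ from each pair of opposite edges. Let $g(q)=\prod_i(1-q^{u_i})$ for $q\in(\C^*)^2$. For small $\varepsilon>0$ the polynomial $g-\varepsilon$ has Newton polygon $\Delta$. It is reduced with smooth zero set $C_\varepsilon$, because $g$ has finitely many critical values. Since $|1-re^{i\varphi}|\ge|\sin\varphi|$ for real $r$, the coamoeba of $C_\varepsilon$ lies in
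$$\Big\{\theta\in\T^2:\ \prod_i|\sin\langle u_i,\theta\rangle|\le\varepsilon\Big\}.$$
The area of this set tends to $0$ with $\varepsilon$, and $N_{\Arg}\le2A$ almost everywhere by \eqref{e:fibres}. With \eqref{e:chain} we get $\Area(\A(C_\varepsilon))\le\M(C_\varepsilon)\to0$.
\end{proof}

\section{Curves: tentacles and the equality case}\label{s:equality}

\begin{lemma}[Fibres in a tentacle]\label{l:tentacle}
Let $f$ be reduced, of the form \eqref{e:adapted}, and without factors $z-b$, $b\in\C^*$. Let $\nu(b)\in\{0,\dots,h\}$ be the order of vanishing of $f(b,w)$ at $w=0$, and let $\rho>0$ be the modulus of a root of $P_0$. For every sufficiently small $\varepsilon>0$, in a neighbourhood of $(\log\rho,\log\varepsilon)$ one has
$$N=2\sum_{|b|=\rho}\nu(b)>0 .$$
\end{lemma}

\begin{proof}
The closure $\{f=0\}$ of $C$ in $\C^*\times\C$ meets the circle $\{|z|=\rho,\ w=0\}$ at the finitely many points $(b,0)$ of this circle with $P_0(b)=0$. Near each of them it is a finite union of branches. We parametrise the branches by small discs whose punctured versions embed, with disjoint images, in the smooth part of $C$. Neither $z-b$ nor $w$ divides $f$, so neither vanishes identically on a branch. We can therefore choose the parameter $t$ so that
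$$z=b\exp(t^r),\qquad w=t^mu(t),\qquad r,m\ge1,\quad u(0)\ne0 .$$
The sum of the exponents $r$ over the branches at $(b,0)$ is the local intersection number of the curve with the line $z=b$, which is $\nu(b)$.

On one such disc, $|z|=\rho$ means $\operatorname{Re}t^r=0$, and this set consists of $2r$ radii. Along each radius the derivative of $\log|w|$ with respect to $|t|$ is $m/|t|+O(1)$, which is positive if the disc is small. So for small $\varepsilon$ each of the $2r$ radii contains exactly one point with $|w|=\varepsilon$. At this point the form $d\log|z|=\operatorname{Re}(rt^{r-1}dt)$ is nonzero and annihilates the radial direction, whereas $d\log|w|$ does not annihilate it. Hence $\Log|_C$ is a local diffeomorphism there.

By compactness of the circle, for small $\varepsilon$ all points of $C$ with $|z|=\rho$ and $|w|=\varepsilon$ lie on these branches. Thus $(\log\rho,\log\varepsilon)$ is a regular value with $2\sum_{|b|=\rho}\nu(b)$ preimages, and $N$ is constant near it.
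\end{proof}

\begin{proof}[Proof of Theorem B(b)]
Lemma~\ref{l:trinomial} gives (iii)$\Rightarrow$(i). If (i) holds, then $\int N=\M(C)\ge\pi^2=\mu\Area(\A(C))$ while $N\le\mu$ almost everywhere, and (ii) follows.

Assume (ii). Fix an edge $e$, put $\ell=\ell_e$ and $h=h_e$, and write $f$ as in \eqref{e:adapted}. Suppose that $f=(z-b)g$ with $b\in\C^*$. Then $\Delta$ is the sum of the Newton polygon $\Delta'$ of $g$ and a horizontal unit segment. The line $z=b$ has null amoeba, so \eqref{e:fibres} for $g$ gives $N\le\MV(\Delta',-\Delta')=\mu-2h$ almost everywhere. This contradicts (ii), as $\A(C)$ has positive area by part (a).

Lemma~\ref{l:tentacle} therefore applies, and it computes $N$ on a nonempty open subset of $\A(C)$. Since $\nu\le h$, and $\nu$ vanishes except at the at most $\ell$ roots of $P_0$, condition (ii) gives
\begin{equation}\label{e:key}
\mu=2\sum_{|b|=\rho}\nu(b)\ \le\ 2\ell_eh_e .
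\end{equation}
Let $E$ be the number of edges. Summing over them and using \eqref{e:edges} and \eqref{e:BM}, we obtain
$$E\mu\ \le\ 2(\mu+2A)\ <\ 4\mu .$$
So $\Delta$ is a triangle.

Now $\mu=2\ell_eh_e$ for each edge $e$, and \eqref{e:key} is an equality. Hence there are $\ell$ distinct points $b\in\C^*$ with $\nu(b)=h$, that is, with $P_0(b)=\dots=P_{h-1}(b)=0$. For $0<q<h$ the section of the triangle at height $q$ is shorter than $\ell$, so a nonzero $P_q$ would have fewer than $\ell$ roots in $\C^*$. These $P_q$ thus vanish, and every exponent of $f$ lies on $e$ or is the opposite vertex. An exponent which is not a vertex would then lie on all three edges, which is impossible. So $f$ is a trinomial.
\end{proof}

Theorems A and B are now proved.

\begin{remark}
The implication (ii)$\Rightarrow$(iii) fails for centrally symmetric polygons. The curve $1+z+w-zw=0$ has $\mu=2$, and since it is real, $N=2$ almost everywhere on its amoeba.
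\end{remark}

\section{Planes, parity and towers}\label{s:higher}

\subsection{$k$-planes}

An affine $k$-plane $V$ in $\C^{2k}$ is in general position if no point of its projective closure lies on $k+1$ of the $2k+1$ coordinate hyperplanes of $\mathbb P^{2k}$. Defining it by affine equations with nonzero coefficients, one has $M_-(V)=\binom{2k}k$ and $\M(V)=\pi^{2k}$ [Mik, Section 1.2 and Proposition 8]. The second value is due to Nisse and Passare [NP] and to Johansson.

\begin{proposition}[{[Ni1]}]
For a $k$-plane in general position, $1\le N\le2^k$ on a nonempty open subset of $\R^{2k}$. If $k\ge2$, then $\Vol(\A(V))>\pi^{2k}/\binom{2k}k$.
\end{proposition}

We let $k$ coordinates tend to zero, where the corners of [Ni1] use $k-1$.

\begin{proof}
By general position, $V$ is a graph $z_{k+j}=c_j(1+(Bz')_j)$ over $z'=(z_1,\dots,z_k)$, with all $c_j\ne0$ and $B$ invertible. For small $r>0$, the fibre of $\Log|_V$ over $x=(\log r,\dots,\log r,\ \Log c+ry)$ is identified, through $z'=re^{i\theta}$, with the fibre over $y$ of
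$$F_r:\T^k\to\R^k,\qquad F_r(\theta)=r^{-1}\Log(\mathbf 1+rBe^{i\theta}).$$
Moreover $x$ is a regular value of $\Log|_V$ if $y$ is one of $F_r$, since the Jacobian matrix in the coordinates $(\Log z',\theta)$ is block triangular.

The family extends smoothly to $r=0$, with $F_0(\theta)=\operatorname{Re}(Be^{i\theta})$. The Jacobian of $F_0$ is a trigonometric polynomial in which $e^{i(\theta_1+\dots+\theta_k)}$ has coefficient $(i/2)^k\det B\neq0$. So the image of $F_0$ has interior points, and by Sard's theorem it contains a regular value $y$. The points of $F_0^{-1}(y)$ give nondegenerate solutions of $k$ linear and $k$ quadratic equations in the unknowns $\cos\theta_j,\sin\theta_j$, so there are at most $2^k$ of them by B\'ezout's theorem. As $\T^k$ is compact, $y$ is a regular value of $F_r$ with the same number of preimages for small $r$. Hence $1\le N\le2^k$ near $x$. For $k\ge2$ we have $2^k<\binom{2k}k$, and the last inequality in \eqref{e:chain} is strict.
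\end{proof}

\subsection{Parity}

A smooth complete intersection is nondegenerate if, for every weight $\omega\ne0$, the zero set $V_\omega$ of the $\omega$-initial forms of the $f_j$ in the torus is empty or a smooth complete intersection of dimension $k$. We use the second part of Bernstein's theorem [Be]: if no initial system of a square system has a zero in the torus, the number of zeros with multiplicity equals the mixed volume.

\begin{proposition}[{[Ni1, Theorem C]}]
If $V$ is nondegenerate and $M_+(V)$ is odd, then $N_\pi$ is odd almost everywhere. Hence $\M(V)\ge\pi^{2k}$ and $\Vol(\A(V))\ge\pi^{2k}/M_-(V)$.
\end{proposition}

The pairing argument goes back to [Mik, Remark 2.1].

\begin{proof}
There are finitely many $V_\omega$, and we may take $\omega$ integral. Both $V_\omega$ and $\bar V_\omega$ are invariant under the one-parameter subgroup defined by $\omega$, so $(z,z')\mapsto z/z'$ maps $V_\omega\times\bar V_\omega$ onto a set of dimension less than $2k$. For generic $t$ the system $f_j(z)=\bar f_j(z/t)=0$ thus has $M_+(V)$ zeros, and they are simple by generic smoothness of $\psi_+$. As in Section~\ref{s:log}, this covers $t=e^{2i\theta}$ for almost every $\theta$. The involution $(z,z')\mapsto(\bar z',\bar z)$ of $\psi_+^{-1}(e^{2i\theta})$ has $N_\pi(\theta)$ fixed points, so this number is odd.
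\end{proof}

\subsection{Fibrations and towers}

Let $W\subset(\C^*)^{2a}$ have dimension $a$, and let $V\subset W\times(\C^*)^{2b}$ have dimension $a+b$ and fibres $V_p$, $p\in W$. Then
$$N_{\Arg,V}(\theta',\theta'')=\sum_{p\in W,\ \Arg p=\theta'}N_{\Arg,V_p}(\theta'').$$
Suppose that $\M(V_p)\ge\pi^{2b}$ outside a set of points $p$ with null image under $\Arg$. Integrating in $\theta''$ and then in $\theta'$ gives
\begin{equation}\label{e:fibration}
\M(V)\ge\pi^{2b}\M(W).
\end{equation}
So the condition $\M\ge\pi^{2\dim}$ passes from a base and its generic fibres to the total space, and in particular to products. It also passes to pullbacks by isogenies, which compose $N_{\Arg}$ with a measure preserving endomorphism of $\T^{2k}$.

\begin{definition}[{[Ni1]}]
Suppose that $f_j$ depends only on $z_1,\dots,z_{2j}$ and that $V_j=\{f_1=\dots=f_j=0\}\subset(\C^*)^{2j}$ has pure dimension $j$. Let $V_0$ be a point, and suppose that the projection $\Pi_j$ of $\Delta_j$ to the coordinates $2j-1,2j$ is two-dimensional. We call $V=V_k$ a \emph{tower} if each $f_j(p,\cdot)$ is nonzero for all $p\in V_{j-1}$, and is reduced with Newton polygon $\Pi_j$ for $p$ outside a subvariety of lower dimension.

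We call $V_j$ a \emph{twisted trinomial extension} of $V_{j-1}$ if $\Pi_j$ is a triangle with vertices $\beta_i$ and $V_j$ is cut out of $V_{j-1}\times(\C^*)^2$ by an equation $\sum_{i=0}^2c_i(p)q^{\beta_i}=0$ of the following kind. The Laurent polynomials $c_i$ have no common zero on $V_{j-1}$, none vanishes on a whole component, and $(|c_1/c_0|,|c_2/c_0|)$ is constant on almost every fibre of $\Log|_{V_{j-1}}$. For $j=1$ this says that $V_1$ is a trinomial curve.
\end{definition}

\begin{proposition}[{[Ni1, Theorems D and E]}]
Let $V$ be a tower in which no $\Pi_j$ is centrally symmetric, and put $\mu_j=\MV(\Pi_j,-\Pi_j)$. Then $M_-(V)=\prod_j\mu_j$, $\M(V)\ge\pi^{2k}$ and $\Vol(\A(V))\ge\pi^{2k}/M_-(V)$. If all $V_j$ are irreducible, the last inequality is an equality if and only if each $V_j$ is a twisted trinomial extension of $V_{j-1}$.
\end{proposition}

The slicing argument below is Nisse's. He also assumes that the generic fibres are smooth, which our Theorem B does not need.

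\begin{proof}
If $a$ of the bodies in a mixed volume lie in $\R^a\times\{0\}$, it is the product of their mixed volume and that of the projections of the other bodies along this subspace [Sch, Section 5.3]. By induction $M_-(V)=\prod_j\mu_j$. Theorem B(a) and \eqref{e:fibration} give $\M(V)\ge\pi^{2k}$.

For almost every $x'\in\A(V_{j-1})$, the slice of $\A(V_j)$ over $x'$ is the union of the amoebas of the finitely many curves $C_p=\{f_j(p,\cdot)=0\}$ with $\Log p=x'$, and Theorem B applies to each of them. With the convention $\Vol(\A(V_0))=1$, Fubini's theorem gives
$$\Vol(\A(V_j))\ge\frac{\pi^2}{\mu_j}\Vol(\A(V_{j-1})).$$
The volume bound follows. By Theorem B(b), it is attained exactly when, for every $j$ and almost every $x'$, these $C_p$ are trinomial curves whose amoebas agree up to null sets. By Lemma~\ref{l:trinomial} such amoebas are translates of each other. A set of finite positive area cannot agree almost everywhere with a nontrivial translate of itself, so the amoebas agree exactly when the ratios $|c_i/c_0|$ of the vertex coefficients do.

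Thus twisted trinomial extensions give equality. Conversely, under equality, each coefficient of $f_j(p,\cdot)$ away from the vertices of $\Pi_j$ vanishes on a subset of $V_{j-1}$ whose image under $\Log$ is not null. It then vanishes on all of the irreducible variety $V_{j-1}$. The three remaining coefficients are generically nonzero and have no common zero, by the definition of a tower.
\end{proof}

\end{document}
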